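\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ex{{\rm ex}}
\def\TT{{\mathcal T}}
\def\JJ{{\mathcal J}}
\def\WW{{\mathcal W}}
\def\YY{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\DD{{\mathcal D}}

\title{The Tur\'an number of every hypergraph blowup of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree with color classes of sizes $s$ and $t$. Replacing the vertices of the first class by $a$-sets and those of the second by $b$-sets gives an $r$-graph $T(a,b)$, where $r=a+b$. We find its Tur\'an number asymptotically for all $T$, $a$, $b$ with $r\ge3$. For $a,b\ge2$ we show that
\[\ex_r(n,T(a,b))=(\min\{s,t\}-1)\binom n{r-1}+O(n^{r-2}),\]
and that the problem is stable. This proves a conjecture of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete, and the result extends to forests. For $b=1$ and $s<t$, a case outside the conjecture, the leading coefficient is $\max\{\frac{t-1}r,\,s-1+\frac{\mu-1}r\}$ for an explicit parameter $\mu$ of $T$.
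\end{abstract}

\section{Paths}

\subsection{Definitions and three constructions}

We identify an $r$-graph with its set of edges, and host hypergraphs have vertex set $[n]$. The largest size of an $F$-free $r$-graph on $[n]$ is $\ex_r(n,F)$. A \emph{vertex cover} of $F$ meets every edge, and a \emph{crosscut} meets every edge exactly once. Their minimum sizes are $\tau(F)$ and $\sigma(F)$.

Let $\Psi_c$ consist of the $r$-sets meeting $[c]$, and $\Psi^1_c$ of those meeting $[c]$ in exactly one vertex. Both have $c\binom n{r-1}+O(n^{r-2})$ edges. As Frankl and F\"uredi~\cite{FF} observed, $\Psi^1_{\sigma(F)-1}$ is $F$-free.

The third construction is a blown-up partial Steiner system. Given $m\ge1$, take $N=\lfloor n/m\rfloor$ disjoint \emph{clusters} of size $m$, indexed by $\mathbb Z_N$. Choose a residue $\rho$ that is the sum of at least $\binom Nr/N$ of the $r$-subsets of $\mathbb Z_N$. The edges of $D_m$ are the $r$-sets that meet $r$ distinct clusters whose indices add up to $\rho$. Let $D_0$ be empty. Then
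\begin{equation}\label{eq:D}
|D_m|\ge\frac mr\binom n{r-1}-o(n^{r-1}),
\end{equation}
and the vertices that extend a given $(r-1)$-set to an edge of $D_m$ all lie in one cluster.

\medskip
{\bf Notation.} We write $X+x$ for $X\cup\{x\}$, $X-x$ for $X\setminus\{x\}$, and $y_+$ for $\max\{y,0\}$. The degree $d_H(X)$ counts the edges of $H$ containing $X$. The $p$-sets of positive degree form $\partial_pH$, and $\partial H=\partial_{r-1}H$ for an $r$-graph $H$. The edges disjoint from $L$ form $H-L$. The forbidden hypergraph is always fixed, and $n\to\infty$.

If $T$ is a forest without isolated vertices and with a given bipartition $(U,V)$, its \emph{$(a,b)$-blowup} $T(a,b)$ is obtained by substituting pairwise disjoint sets for its vertices, $a$-sets in $U$ and $b$-sets in $V$. Throughout, $r=a+b\ge3$.

\medskip
{\bf Aims of this paper.} F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} found the asymptotics of $\ex_r(n,T(a,b))$ for about half of all blowups of trees. We do so for all of them. The three constructions above turn out to suffice.

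\subsection{Paths in graphs and hypergraphs}

Let $P_\ell$ be the path with $\ell$ edges. Erd\H os and Gallai~\cite{EG} proved $\ex_2(n,P_\ell)\le(\ell-1)n/2$. For blowups, F\"uredi and \"Ozkahya~\cite{FO} solved the case $\ell=3$. The asymptotics for odd $\ell$, and for even $\ell$ when the end sets are the larger ones, are in~\cite{FJKMV}. F\"uredi and Kostochka~\cite{FK} completed the case $\ell=4$. Our results settle the remaining cases, with the answer conjectured in~\cite{FJKMV}.

\begin{theorem}\label{th:path}
For all $a,b\ge1$ with $r=a+b\ge3$ and all $\ell\ge3$,
\[\ex_r(n,P_\ell(a,b))=\Big\lfloor\frac{\ell-1}2\Big\rfloor\binom n{r-1}+o(n^{r-1}).\]
\end{theorem}

\section{Blowups of trees, the main results}

Let $T$ be a tree with $|U|=s$ and $|V|=t$. The main theorem of~\cite{FJKMV} states that
\[\ex_r(n,T(a,b))\le(t-1)\binom n{r-1}+o(n^{r-1})\qquad\text{for }a>b\text{ and }s,t\ge2.\]
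This is sharp when $t\le s$. Its authors conjectured that for all $a,b\ge2$ the correct coefficient is $\min\{s,t\}-1$, and that near-extremal hypergraphs are close to $\Psi_{\min\{s,t\}-1}$. They also showed that this coefficient can be wrong when $b=1$, and they asked for the answer for forests.

Two later results bear on these questions. F\"uredi and Kostochka~\cite{FK} treated trees of diameter four. If the center lies in $U$ and $a\ge2$, they obtained the bound $(t-1)\binom n{r-1}+O(n^{r-2})$. Also, Kalai's conjecture on tight trees has now been proved. The proof was found by GPT-6 Astra and is presented by Mubayi and Verstra\"ete~\cite{MV}. Since $T(a,b)$ is a spanning subgraph of a tight tree, that theorem gives the upper bound $\frac{a(s-1)+b(t-1)}r\binom n{r-1}$. This matches the crosscut construction only for $s=t$. For other hypergraph trees whose Tur\'an number is governed by crosscuts, see~\cite{FJ}.

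A crosscut of a forest $T$ consists of one color class from each component, so $\sigma(T)$ is the sum of the sizes of the smaller classes. Moreover $\sigma(T(a,b))=\sigma(T)$ and $\tau(T(a,b))=\tau(T)$. The next two theorems prove the conjecture of~\cite{FJKMV} and extend it to forests.

\begin{theorem}\label{th:main}
Let $a,b\ge2$, let $T$ be a forest, and put $\sigma=\sigma(T)$. Then
\[\ex_r(n,T(a,b))=(\sigma-1)\binom n{r-1}+O(n^{r-2}).\]
\end{theorem}

\begin{theorem}\label{th:stab}
In the setting of Theorem~\ref{th:main}, every $T(a,b)$-free $H$ with $|H|\ge(\sigma-1)\binom n{r-1}-o(n^{r-1})$ differs from a copy of $\Psi_{\sigma-1}$ in $o(n^{r-1})$ edges.
\end{theorem}

The following exact result was proved in~\cite{FJKMV} for trees with $a>b$ and $t\le s$.

\begin{theorem}\label{th:exact}
In the setting of Theorem~\ref{th:main}, suppose that some minimum crosscut of $T$ contains a leaf. Then for large $n$
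\[\ex_r(n,T(a,b))\le\binom nr-\binom{n-\sigma+1}r.\]
Equality holds if and only if $\tau(T)=\sigma$, and then $\Psi_{\sigma-1}$ is the only extremal hypergraph.
\end{theorem}

It remains to consider $(a,b)=(r-1,1)$. For a tree $T$ with $s<t$, let $\mu=\mu(T)$ be the least integer with the following property: there is an independent set $I$ with $|I|\le s-1$ such that every component of $T-I$ has at most $\mu$ vertices in $V$. Clearly $\mu\ge1$. Lemma~\ref{lem:weights} shows that $\mu$ is the minimum degree in $U$, or one less.

\begin{theorem}\label{th:single}
Let $r\ge3$ and let $T$ be a tree with $|U|=s$ and $|V|=t$. Then
\[
\lim_{n\to\infty}\frac{\ex_r(n,T(r-1,1))}{\binom n{r-1}}=
\begin{cases}
t-1&\text{if }t\le s,\\[4pt]
\max\Big\{\dfrac{t-1}r,\ s-1+\dfrac{\mu-1}r\Big\}&\text{if }t>s.
\end{cases}
\]
\end{theorem}

The case $t\le s$ is known from~\cite{FJKMV} and is included for completeness. For an example of the other case, let $s\ge2$, let $T$ have a center in $V$ with $s$ neighbors, and attach $k\ge1$ leaves to each neighbor. Then $\mu=k$, and the limit is $\max\{sk/r,\,s-1+(k-1)/r\}$. For this tree, \cite{FK} gives the answer when $k=1$ and shows that the limit exceeds $s-1$ when $k\ge2$.

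Theorem~\ref{th:path} follows from Theorems~\ref{th:main} and~\ref{th:single}. Indeed, the only case with $b=1$ and $t>s$ is $P_{2s}$ with both ends in $V$. Here $\mu=1$: let $I$ consist of an inner vertex of $V$ and the $s-2$ vertices of $U$ not adjacent to it.

\medskip
{\bf The lower bounds.} The crosscut construction gives the lower bound in Theorem~\ref{th:main} and in the first case of Theorem~\ref{th:single}. Suppose that $b=1$ and $t>s$. If the $(r-1,1)$-blowup of a tree lies in $D_m$, then all its singletons lie in one cluster. Hence $D_{t-1}$ is $T(r-1,1)$-free.

Next take $\Psi^1_{s-1}$ together with a copy of $D_{\mu-1}$ on $[n]\setminus[s-1]$. (A version with an ordinary Steiner system appears in~\cite{FK}.) Suppose that this hypergraph contains $T(r-1,1)$. The vertices of $T$ whose sets meet $[s-1]$ form an independent set $I$ with $|I|\le s-1$. It is too small to be a crosscut, so $T-I$ has an edge. Every component of $T-I$ with an edge is embedded in $D_{\mu-1}$, so it has at most $\mu-1$ vertices in $V$. This contradicts the definition of $\mu$. Now~\eqref{eq:D} gives both lower bounds.

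\medskip
{\bf Methods.} We use the $\Delta$-system method, and Lemma~\ref{lem:types} is essentially the analysis of intersection patterns in~\cite{FK}. The use of shadows for stability and the count of missing edges in Section~\ref{sec:exact} follow the plan of~\cite{FJKMV}. The main additions are the embedding Lemmas~\ref{lem:cluster} and~\ref{lem:exc}, and the tree-cutting and discharging argument of Section~\ref{sec:single}.

\section{Tools}

From now on $\TT=T(a,b)$. By symmetry we assume $a\ge2$.

\subsection{Known results}

Adding edges to $T$ turns it into a tree with the same bipartition, so $\TT$ lies in a tight tree. The greedy bound for tight trees (see~\cite{FJKMV}) gives
\begin{equation}\label{eq:greedy}
|G|=O(|\partial G|)=O(n^{r-1})\qquad\text{for every $\TT$-free $r$-graph }G.
\end{equation}
Erd\H os~\cite{E} proved that for each $\ell$-partite $\ell$-graph $F$ there is $\delta>0$ with $\ex_\ell(n,F)=O(n^{\ell-\delta})$.

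Lov\'asz's version of the Kruskal--Katona theorem~\cite{L} says that an $\ell$-graph $G$ with $\binom y\ell$ edges, where $y\ge\ell$ is real, has $|\partial_pG|\ge\binom yp$ for $1\le p\le\ell$. In particular,
\begin{equation}\label{eq:KK}
|G|\le|\partial_pG|^{\ell/p}.
\end{equation}

For an edge $E$ of an $r$-partite $r$-graph, let $E_i$ be its vertex in the $i$th part, and put $E_J=\{E_i:i\in J\}$. A \emph{sunflower} is a family of sets any two of which intersect in the same \emph{kernel}.

\begin{lemma}[F\"uredi~\cite{F}; see also {\cite[Section 2]{FK}}]\label{lem:F}
For all $r$ and $K$ there is $\gamma>0$ with the following property. Every $r$-partite $r$-graph $G$ has a subgraph $G^*$ with $|G^*|\ge\gamma|G|$, and there is an intersection-closed family $\JJ$ of proper subsets of $[r]$, such that
\begin{itemize}
\item $\{i:E_i=E'_i\}\in\JJ$ for all distinct $E,E'\in G^*$;
\item for $E\in G^*$ and $J\in\JJ$, the set $E_J$ is the kernel of a sunflower of $K$ edges of $G^*$.
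\end{itemize}
\end{lemma}

We fix $K=|V(\TT)|+1$ and call such a $G^*$ \emph{homogeneous}. Every $r$-graph has an $r$-partite subgraph with a constant fraction of its edges, and hence a homogeneous one.

\subsection{Three types of homogeneous hypergraphs}

\begin{lemma}\label{lem:types}
Let $G^*$ be homogeneous and $\TT$-free, with $|G^*|>n^{r-2}$. After renumbering the parts, one of the following holds for the edges $E\in G^*$.
\begin{itemize}
\item[\rm(A)] Every proper subset of $[r]$ containing $1$ is in $\JJ$, and $E_J$ determines $E_1$ for each $b$-set $J\not\ni1$.
\item[\rm(B)] $a=b=2$, $\{3,4\}\in\JJ$, the pair $E_{\{1,2\}}$ determines $E_3$, and each triple of $E$ containing $E_4$ determines $E$.
\item[\rm(C)] $b=1$, and each $(r-1)$-subset of $E$ determines $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\JJ$ has no two complementary members of sizes $a$ and $b$. Otherwise we could embed $\TT$ one set at a time, always taking a sunflower petal that misses the vertices used so far.

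Let $S=\{i:[r]-i\notin\JJ\}$. For $i\in S$, the set $E-E_i$ determines $E$. Let $i,j\in S$ be distinct. Since $|G^*|>n^{r-2}$, two edges agree outside $\{i,j\}$, and therefore $[r]\setminus\{i,j\}\in\JJ$. Taking intersections, we see that $\JJ$ contains every proper subset $J$ with $|S\setminus J|\ne1$. So in each partition of $[r]$ into an $a$-set and a $b$-set, some part has exactly one element of $S$.

Suppose that $|S|\ne1$. Then $S$ does not fit inside one part, so $|S|>\max\{a,b\}$. If $b=1$, this gives (C). If $b\ge2$, then $|S|\le3$, since otherwise we could put two elements of $S$ in each part. Thus $a=b=2$ and $|S|=3$.

Finally, if $J\notin\JJ$ and $J+i\in\JJ$, then $E_J$ determines $E_i$, because two edges agreeing on $J$ but not at $i$ would force $J\in\JJ$. When $S=\{1\}$, apply this to $i=1$ and any $b$-set $J\not\ni1$; here $J+1$ is proper since $a\ge2$. This gives (A). When $S=\{1,2,3\}$ and $a=b=2$, apply it to $J=\{1,2\}$ and $i=3$ to get (B).
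\end{proof}

Type (B) is handled by the following definition. For a $4$-graph $H'$, let $\WW(H',q,\theta)$ be the family of triples $W$ for which there are at least $\theta n$ vertices $x$ such that $W+x\in H'$ and the three triples of $W+x$ containing $x$ have degree at most $q$ in $H'$. For $r\ge5$ we put $\WW(H',q,\theta)=\emptyset$.

Let $r=4$ and $\WW=\WW(H',q,\theta)$. For a pair $P$, count the pairs $(W,x)$ as above with $P\subset W\in\WW$. Each $x$ occurs at most $q$ times, so
\begin{equation}\label{eq:codeg}
d_\WW(P)\le q/\theta.
\end{equation}
Suppose that $G^*\subseteq H'$ has type (B) and that none of its edges contains a member of $\WW$. At most $4|H'|/q$ triples have degree more than $q$ in $H'$. So at most $12|H'|/q$ edges $E\in G^*$ have such a triple through $E_4$. Each triple $E_{\{1,2,3\}}$ arises from fewer than $\theta n$ of the other edges. Hence
\begin{equation}\label{eq:typeB}
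|G^*|\le\theta n\,\big|\{E_{\{1,2\}}:E\in G^*\}\big|+12|H'|/q.
\end{equation}

\subsection{Removing the vertices of large degree}\label{sec:setup}

Given a $\TT$-free $H$, put
\begin{equation}\label{eq:setup}
q=\log n,\qquad\theta=(\log n)^{-2},\qquad L=\{v:d_H(\{v\})\ge n^{r-1}/\log n\},\qquad H'=H-L.
\end{equation}
By~\eqref{eq:greedy} we have $|L|=O(\log n)$. So only $o(n^{r-1})$ edges have two or more vertices in $L$.

\begin{lemma}\label{lem:light}
If $b\ge2$, then all but $o(n^{r-1})$ edges of $H'$ contain a member of $\WW(H',q,\theta)$. If $b=1$, then all but $o(n^{r-1})$ edges of $H'$ have the property that each of their $(r-1)$-subsets has degree at most $q$ in $H'$.
\end{lemma}

\begin{proof}
Let $G$ consist of the offending edges, and take a homogeneous $G^*\subseteq G$ with $|G|=O(|G^*|)$. We may assume that $|G^*|>n^{r-2}$.

In case (A), let $G_c=\{E-c:E\in G^*,\ E_1=c\}$. The families $\partial_bG_c$ are pairwise disjoint, and $|G_c|\le n^{r-1}/\log n$. By~\eqref{eq:KK},
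\[|G^*|=\sum_c|G_c|\le\sum_c|G_c|^{\frac{a-1}{r-1}}|\partial_bG_c|=o(n^{a-1})\binom nb=o(n^{r-1}).\]
In case (B), inequality~\eqref{eq:typeB} gives $|G^*|=o(n^3)$. In case (C), each edge of $G^*$ is determined by one of the at most $r|H'|/q=o(n^{r-1})$ sets of size $r-1$ and degree more than $q$.
\end{proof}

\subsection{An embedding lemma}

\begin{lemma}\label{lem:cluster}
Let $\ell\ge2$, $m\ge0$ and $\Delta\ge1$. Let $Q$ be a forest, possibly with isolated vertices, with bipartition $(Q_1,Q_2)$, and let $p:Q_1\to[m]$ be injective on each component. Let $G$ be an $(\ell+1)$-graph on $[n]$ in which all $\ell$-sets have degree at most $\Delta$. Let $\YY$ be a family of $\ell$-sets, and for each $Y\in\YY$ let $f_1(Y),\dots,f_m(Y)$ be distinct vertices with $Y+f_i(Y)\in G$.

Let $\Omega\subset[n]$ and suppose that $|\YY|\ge K_0\Delta n^{\ell-1}$, where $K_0$ is large in terms of $\ell,m,Q,|\Omega|$. Then there are vertices $\varphi(x)\in f_{p(x)}(\YY)$ for $x\in Q_1$ and sets $\varphi(z)\in\YY$ for $z\in Q_2$, pairwise disjoint and avoiding $\Omega$, such that $\varphi(x)=f_{p(x)}(\varphi(z))$ for every edge $xz$ of $Q$.
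\end{lemma}

\begin{proof}
We embed the components one by one, adding the used vertices to $\Omega$. So assume that $Q$ is connected. In $G$, vertices have degree at most $\Delta n^{\ell-1}$ and pairs have degree at most $\Delta n^{\ell-2}$. Discard the $O(\Delta n^{\ell-1})$ sets $Y$ that meet $\Omega$ or have some $f_i(Y)\in\Omega$.

A random partition shows that there are disjoint sets $X_0,\dots,X_m$ such that a constant fraction of the remaining $Y$ satisfy $Y\subseteq X_0$ and $f_i(Y)\in X_i$ for all $i$. Keep only these. Put $K_1=\ell|V(Q)|+1$, and repeatedly discard any nonempty fiber $f_i^{-1}(v)$ with fewer than $K_1\Delta n^{\ell-2}$ members. This removes at most $mK_1\Delta n^{\ell-1}$ sets, so some sets survive.

The case $Q_2=\emptyset$ is now trivial. Otherwise, map some $z\in Q_2$ to a surviving $Y$, and map each neighbor $x$ of $z$ to $f_{p(x)}(Y)$. Continue outward. When we reach a new $z\in Q_2$, exactly one of its neighbors $x$ is already embedded. The fiber of $\varphi(x)$ has at least $K_1\Delta n^{\ell-2}$ members, and each used vertex of $X_0$ lies in at most $\Delta n^{\ell-2}$ of them. So some member avoids the used vertices. Take it as $\varphi(z)$, and map the other neighbors $x'$ of $z$ to $f_{p(x')}(\varphi(z))$. The vertices of $Q_1$ get distinct images, because these lie in distinct sets $X_i$.
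\end{proof}

\section{Asymptotics for $a,b\ge2$}\label{sec:asym}

\subsection{Exceptional sets}

The next lemma will be used with two choices of parameters.

\begin{lemma}\label{lem:exc}
Let $a,b\ge2$ and let $H$ be $\TT$-free. Let $L$ be any set of $O(\log n)$ vertices, let $q\ge1$ and $(\log n)^{-2}\le\theta\le1$, and put $\WW=\WW(H-L,q,\theta)$. For an $(r-2)$-set $Z$ disjoint from $L$, put
\[C(Z)=\{c\in L:d_H(Z+c)\ge\theta n\},\]
and call $Z$ \emph{exceptional} if $|C(Z)|+d_\WW(Z)\ge\sigma$. The number of exceptional sets is
\[O\big((|L|+1)^\sigma\theta^{-\sigma}R\big),\]
where $R=qn/\theta$ if $r=4$, and $R=n^{r-2-\delta}$ for some fixed $\delta>0$ if $r\ge5$.
\end{lemma}

\begin{proof}
For each exceptional $Z$, choose $j\le\sigma$ distinct vertices $c_1,\dots,c_j\in C(Z)$ and $\sigma-j$ distinct vertices $f_{j+1}(Z),\dots,f_\sigma(Z)$ with $Z+f_i(Z)\in\WW$. At the cost of a factor $(|L|+1)^\sigma$, assume that $j$ and $c_1,\dots,c_j$ are the same for all $Z$.

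Pick $x_1,\dots,x_\sigma\in[n]$ independently at random. For each $Z$, with probability at least $(\theta/2)^\sigma$ they are distinct, lie outside $L$, and satisfy
\[Z+c_i+x_i\in H\quad(i\le j),\qquad Z+f_i(Z)+x_i\in H\quad(i>j).\]
Fix a choice for which the family $\ZZ$ of such $Z$ is largest. It suffices to show that $|\ZZ|=O(R)$. Let $\{u_1,\dots,u_\sigma\}$ be a minimum crosscut of $T$.

If $r\ge5$, then $j=\sigma$. Deleting two vertices from the set of each $u_i$ turns $\TT$ into an $(r-2)$-partite $(r-2)$-graph. A copy of it in $\ZZ$, together with the pairs $\{c_i,x_i\}$, would give $\TT\subseteq H$. So Erd\H os's theorem gives $|\ZZ|=O(R)$.

If $r=4$, use Lemma~\ref{lem:cluster} with $G=\WW$, $\Delta=q/\theta$, $\YY=\ZZ$ and $\Omega=\{x_1,\dots,x_\sigma\}$. Take $Q=T-\{u_1,\dots,u_j\}$ and $Q_1=\{u_{j+1},\dots,u_\sigma\}$, with the map $f_i$ assigned to $u_i$. If $|\ZZ|\ge K_0R$, the lemma gives $\varphi$. Send $u_i$ to $\{c_i,x_i\}$ for $i\le j$ and to $\{\varphi(u_i),x_i\}$ for $i>j$. Send every other vertex $z$ of $T$ to $\varphi(z)$. This is a copy of $\TT$, a contradiction.
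\end{proof}

\subsection{The upper bound}

Let $H$ be $\TT$-free, and use the parameters~\eqref{eq:setup}. By Lemma~\ref{lem:exc}, there are $O(n^{r-2-\delta'})$ exceptional sets for some $\delta'>0$.

For $c\in L$, let $G_c$ be the family of $(r-1)$-sets $Y\subseteq[n]\setminus L$ such that $Y+c\in H$ and every $(r-2)$-set $Z\subset Y$ is nonexceptional and has $c\in C(Z)$. Let $\WW_0$ consist of the triples in $\WW$ that contain no exceptional pair. Then
\begin{equation}\label{eq:shadows}
\sum_c|\partial G_c|+3|\WW_0|\le(\sigma-1)\binom n{r-2}.
\end{equation}
The condition $c\in C(Z)$ excludes at most $|L|\theta n^{r-1}=o(n^{r-1})$ edges. By~\eqref{eq:codeg}, we also have $|\WW\setminus\WW_0|=o(n^2)$. Together with Lemma~\ref{lem:light}, this shows that all but $o(n^{r-1})$ edges of $H$ either have the form $Y+c$ with $Y\in G_c$ or contain a member of $\WW_0$.

Let $N$ count the pairs $(W,x)\in\WW_0\times[n]$ with $W+x\notin H$. At most $n|\WW_0|-N$ edges contain a member of $\WW_0$. Ignore the empty $G_c$ and write $|G_c|=\binom{y_c}{r-1}$ with $r-1\le y_c\le n$. The Kruskal--Katona theorem gives $|G_c|\le\frac{y_c}{r-1}|\partial G_c|$. Multiplying~\eqref{eq:shadows} by $n/(r-1)$, we obtain
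\begin{equation}\label{eq:master}
|H|\le(\sigma-1)\binom n{r-1}-\sum_c\frac{n-y_c}{r-1}|\partial G_c|-N+o(n^{r-1}).
\end{equation}
This is Theorem~\ref{th:main} with error term $o(n^{r-1})$. We improve the error in Section~\ref{sec:exact}.

\section{Stability}

Here we prove Theorem~\ref{th:stab}, keeping the notation of Section~\ref{sec:asym}. By hypothesis, both terms subtracted in~\eqref{eq:master} are $o(n^{r-1})$.

\medskip
{\bf Claim 1.} \emph{If $r=4$, then $|\WW_0|=o(n^2)$.}

\begin{proof}
Suppose that $|\WW_0|\ge\varepsilon n^2$ for a fixed $\varepsilon>0$ and infinitely many $n$. Repeatedly deleting vertices of small degree leaves a nonempty $\WW_1\subseteq\WW_0$ in which every vertex has degree at least $\varepsilon n/2$. Every pair has degree less than $\sigma$ in $\WW_1$, so $\WW_1$ has at least $\varepsilon n/\sigma$ vertices.

Extend $T$ to a rooted tree and give each vertex $z$ a random ordered pair $(p_z,x_z)$. For the root, choose two vertices of $\WW_1$ uniformly and independently. If $z$ is a child of $z'$, choose $(p_z,x_z)$ uniformly subject to $\{p_{z'},p_z,x_z\}\in\WW_1$.

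Given the earlier choices, each of $p_z$ and $x_z$ takes any given value with probability $O(1/n)$. So with probability $1-o(1)$ all chosen vertices are distinct. A value of $(p_z,x_z)$ is compatible with fewer than $\sigma$ values of $p_{z'}$, so its unconditional probability is $O(n^{-2})$. Hence each value of $(p_{z'},x_{z'},p_z,x_z)$ has probability $O(n^{-3})$. The set $\{p_{z'},p_z,x_z\}+x_{z'}$ therefore fails to be an edge of $H$ with probability $O(N/n^3)=o(1)$. Thus $H$ contains $\TT$, a contradiction.
\end{proof}

So all but $o(n^{r-1})$ edges of $H$ come from the families $G_c$. Fix $\varepsilon>0$ with $\sigma(1-\varepsilon)^{r-2}>\sigma-1$. By~\eqref{eq:shadows} and the Kruskal--Katona theorem, at most $\sigma-1$ vertices $c$ have $y_c>(1-\varepsilon)n$. The other vertices satisfy
\[\sum|G_c|\le\frac1\varepsilon\sum\frac{n-y_c}{r-1}|\partial G_c|=o(n^{r-1}).\]
Hence some $\sigma-1$ vertices cover all but $o(n^{r-1})$ edges of $H$. By the lower bound on $|H|$, only $o(n^{r-1})$ of the $r$-sets meeting these vertices are absent from $H$. \qed

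\section{Exact results and the error term}\label{sec:exact}

Let $a,b\ge2$ and let $H$ be an extremal $\TT$-free $r$-graph. In this section $L$ is the $(\sigma-1)$-set given by Theorem~\ref{th:stab}, and $H'=H-L$. A \emph{missing edge} is an $r$-set outside $H$ with exactly one vertex in $L$. If there are $m$ missing edges, then $m=o(n^{r-1})$ and
\begin{equation}\label{eq:missing}
|H|\le|\Psi_{\sigma-1}|-m+|H'|.
\end{equation}

Fix a minimum crosscut of $T$ and a vertex $u$ in it, of degree $d$. Exchanging the names of the classes if necessary, assume $u\in U$. Let $\mathcal M$ be the family of $(r-1)$-sets obtained by deleting the vertex of $L$ from a missing edge. Fix a small $\varepsilon>0$, and call a $b$-set \emph{bad} if it lies in at least $\varepsilon n^{a-1}$ members of $\mathcal M$. The family $\DD$ of bad sets has size $O(m/n^{a-1})=o(n^b)$. By~\eqref{eq:KK},
\begin{equation}\label{eq:allbad}
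\big|\{Y:|Y|=r-1,\text{ all $b$-subsets of $Y$ are bad}\}\big|\le|\DD|\cdot|\DD|^{(a-1)/b}\le o(1)\cdot m.
\end{equation}

{\bf Claim 2.} \emph{$H'$ has no edges $A\cup B_1,\dots,A\cup B_d$ in which $A,B_1,\dots,B_d$ are pairwise disjoint and the $B_i$ are $b$-sets that are not bad.}

\begin{proof}
Otherwise map $u$ to $A$ and its neighbors to $B_1,\dots,B_d$. Put one vertex of $L$ into the set of each of the other $\sigma-1$ crosscut vertices. Map the remaining vertices of $\TT$ to unused vertices by a random injection. Every edge not containing $A$ then consists of a vertex of $L$ and an $(r-1)$-set. This set is either completely random, or some $B_i$ together with a random $(a-1)$-set. It lies in $\mathcal M$ with probability $O(\varepsilon)+o(1)$. For small $\varepsilon$ we get a copy of $\TT$ with positive probability.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exact}}

Choose $u$ to be a leaf. By Claim 2, all $b$-subsets of all edges of $H'$ are bad. So~\eqref{eq:greedy} and~\eqref{eq:allbad} give $|H'|\le m/2$ for large $n$. By~\eqref{eq:missing}, we have $|H|\le|\Psi_{\sigma-1}|$, with equality only if $m=|H'|=0$ and $H\cong\Psi_{\sigma-1}$. For large $n$, this hypergraph is $\TT$-free exactly when $\tau(T)=\sigma$. \qed

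\subsection{Proof of Theorem~\ref{th:main}}

By~\eqref{eq:missing}, it suffices to prove $|H'|\le m+O(n^{r-2})$. Let $\theta\le0.01$ be a small constant and $q$ a large one, and put $\WW=\WW(H',q,\theta)$. Let $G$ consist of the edges of $H'$ containing no member of $\WW$.

Pass to an $r$-partite subgraph of $G$, and then to a subgraph in which, for each $b$-set $J\subset[r]$, either all sets $E_J$ are bad or none is. Lemma~\ref{lem:F} gives a homogeneous subgraph $G^*$ of this, with $|G|=O(|G^*|)$. By Claim 2, the sets $E_J$ are bad whenever $[r]\setminus J\in\JJ$.

Suppose that $|G^*|>n^{r-2}$. In case (A), the set $E-E_1$ determines $E$ and all its $b$-subsets are bad, so $|G^*|\le o(1)\cdot m$ by~\eqref{eq:allbad}. In case (B), the pairs $E_{\{1,2\}}$ are bad, so~\eqref{eq:typeB} gives $|G^*|\le\theta n|\DD|+12|H'|/q$. The constants in $|G|=O(|G^*|)$ and $|\DD|=O(m/n^{a-1})$ do not depend on $\theta$ or $q$. So we can choose $\theta$ and $q$ such that, in all cases,
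\begin{equation}\label{eq:G}
|G|\le(m+|H'|)/20+O(n^{r-2}).
\end{equation}
If $r\ge5$, then $G=H'$ and we are done.

Let $r=4$. For $c\in L$, let $\Gamma_c$ be the graph of pairs $P\subseteq[n]\setminus L$ with $d_H(P+c)<\theta n$. By Lemma~\ref{lem:exc}, only $O(n)$ pairs are exceptional, and each other pair $P$ lies in at least $d_\WW(P)$ of the graphs $\Gamma_c$. With~\eqref{eq:codeg}, this gives
\[3|\WW|\le\sum_c|\Gamma_c|+O(n).\]
For $P\in\Gamma_c$, the triple $P+c$ lies in at least $(1-\theta)n-O(1)$ missing edges. In particular $|\Gamma_c|=o(n^2)$, so $\Gamma_c$ has at most $|\Gamma_c|^{3/2}=o(n)|\Gamma_c|$ triangles. A missing edge $Y+c$ contains at most two pairs of $\Gamma_c$ unless $Y$ is such a triangle. Therefore
\[(1-\theta-o(1))\,n\sum_c|\Gamma_c|\le2m,\]
and so $n|\WW|\le0.7m+O(n^2)$. Since $|H'|\le|G|+n|\WW|$, inequality~\eqref{eq:G} yields $0.95|H'|\le0.75m+O(n^2)$. \qed

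\section{The case $a=r-1$}\label{sec:single}

In this section we prove the upper bounds in Theorem~\ref{th:single}. So $T$ is a tree and $\TT=T(r-1,1)$.

\subsection{Two lemmas on trees}

Assume $s<t$ in this subsection. Give each $u\in U$ the \emph{weight} $\deg_T(u)-1$, and list these weights as $w_1\le\dots\le w_s$. Let $U_j$ consist of the first $j$ vertices in this order. Define
\[S_j=w_1+\dots+w_j,\qquad\Lambda=\max\{t-1,\ r(s-1)+\mu-1\},\qquad M_j=\Lambda-r(s-j).\]
Our goal is $r|H|\le\Lambda\binom n{r-1}+o(n^{r-1})$ for every $\TT$-free $H$. Note that $S_s=t-1$. More generally, if $I\subseteq U$, then a component of $T-I$ of total weight $w$ has exactly $w+1$ vertices in $V$.

\begin{lemma}\label{lem:weights}
We have $w_1\le\mu\le w_1+1$ and $M_1\ge\mu-1$. For $2\le j\le s$ we have $M_j>0$ and $2S_1\le S_j\le M_j$.
\end{lemma}

\begin{proof}
The choice $I=U\setminus U_1$ shows that $\mu\le w_1+1$. Now let $I$ be any independent set with $|I|\le s-1$. Then $|I\cap V|<|U\setminus I|$, so the forest induced on these two sets has fewer than $2|U\setminus I|$ edges. Hence some $u\in U\setminus I$ has at most one neighbor in $I$. Its component in $T-I$ has at least $w_1$ vertices in $V$. Thus $\mu\ge w_1$.

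By definition, $M_j\ge\mu-1+r(j-1)$. Let $j\ge2$, so that $S_j\ge2S_1$. If $w_j\ge r$, then $S_j\le t-1-r(s-j)\le M_j$. If $w_j\le r-1$, then $S_j\le\mu+(r-1)(j-1)\le M_j$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $1\le i\le j\le s$. There are sets $I_0\subseteq I\subseteq U$ and a vertex $z\in V$ such that $|I_0|=s-j$, $|I|\le s-i$, every vertex of $I\setminus I_0$ is adjacent to $z$, and every component of $T-I$ has weight at most $\max\{S_i,S_j/2\}$.
\end{lemma}

\begin{proof}
Let $I_0=U\setminus U_j$. If $i=j$, take $I=I_0$. Otherwise, counting only the weights in $U_j$, let $z'$ be a centroid of $T$. That is, each component of $T-z'$ carries weight at most $S_j/2$.

If $z'\in U$, take $I=I_0+z'$ and let $z$ be any neighbor of $z'$. If $z'\in V$, take $z=z'$. For each component of $T-z$ that meets $U_j\setminus U_i$, take the neighbor of $z$ in that component, and let $I$ consist of $I_0$ and these at most $j-i$ vertices. The component of $T-I$ containing $z$ meets $U$ only in $U_i$, so it has weight at most $S_i$. Every other component has weight at most $S_j/2$.
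\end{proof}

\subsection{Local restrictions}

Let $H$ be $\TT$-free, and use the parameters~\eqref{eq:setup}. Let $H_1$ consist of the edges of $H'$ all of whose $(r-1)$-subsets have degree at most $q$ in $H'$. Below, $v$ is a vertex outside $L$ and $Y$ is an $(r-1)$-set disjoint from $L$. Define
\begin{gather*}
C(v)=\{c\in L:d_H(\{v,c\})\ge\theta n^{r-2}\},\qquad N(Y)=\{v:Y+v\in H_1\},\\
C(Y)=\{c\in L:Y+c\in H,\text{ and }c\in C(v)\text{ for all }v\in Y\}.
\end{gather*}
The condition $c\in C(v)$ excludes at most $|L|\theta n^{r-1}=o(n^{r-1})$ edges. By Lemma~\ref{lem:light},
\begin{equation}\label{eq:split}
|H|\le\sum_Y|C(Y)|+|H_1|+o(n^{r-1}).
\end{equation}
Call a family of sets $Y$ \emph{thin} if it has at most $n^{r-2}(\log n)^{O(1)}$ members. Since $|C(Y)|+|N(Y)|=O(\log n)$, thin families will be negligible.

Let $I$ be an independent set of $T$ and let $0\le m\le t$. A map $p:V\setminus I\to[m]$ is \emph{admissible} if it is injective on each component of $T-I$ and constant on the neighborhood of each $u\in I\cap U$. We denote this constant by $p(u)$.

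If every component of $T-I$ has at most $m$ vertices in $V$, then for any $z\in V\setminus I$ there is an admissible $p$ with $p(z)=1$. To see this, define $p$ on the components in order of their distance from $z$. In each component, only the vertex nearest to $z$ can have a value forced by earlier choices.

Call $Y$ \emph{useful} if there are $I$, $m$, an admissible $p$, distinct vertices $f_1(Y),\dots,f_m(Y)\in N(Y)$, and an injection $c:I\to L$, such that
\[c(x)\in C(Y)\quad\text{for }x\in I\cap V,\qquad c(u)\in C\big(f_{p(u)}(Y)\big)\quad\text{for }u\in I\cap U.\]

\begin{lemma}\label{lem:useful}
The useful sets form a thin family. So do the sets $Y$ with $|C(Y)|\ge s$.
\end{lemma}

\begin{proof}
There are $(\log n)^{O(1)}$ choices of $(I,m,p,c)$, so fix one. For each $u\in I\cap U$, choose an $(r-2)$-set $Z_u$ independently at random. Let $Y$ be useful with the fixed choice. With probability at least $(\theta/2)^s$, the sets $Z_u$ are pairwise disjoint, avoid $L$, and satisfy
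\[Z_u+c(u)+f_{p(u)}(Y)\in H\qquad\text{for all }u\in I\cap U.\]
Fix the sets $Z_u$ so that the family $\YY$ of such $Y$ is largest.

If $|\YY|\ge K_0qn^{r-2}$, apply Lemma~\ref{lem:cluster} with $G=H_1$, $Q=T-I$, $Q_1=V\setminus I$ and $\Omega=\bigcup Z_u$. Extend $\varphi$ by sending $x\in I\cap V$ to $c(x)$ and $u\in I\cap U$ to $Z_u+c(u)$. The neighbors of such an $x$ are mapped into $\YY$, and the neighbors of such a $u$ are mapped into $f_{p(u)}(\YY)$. So we obtain a copy of $\TT$. Hence $|\YY|<K_0qn^{r-2}$, which proves the first statement.

For the second, fix distinct $c_1,\dots,c_s\in L$, and let $X$ be the set of vertices $v$ with $c_1,\dots,c_s\in C(v)$. The same random choice gives disjoint $(r-1)$-sets $Z_i+c_i$, each of which forms an edge with the same $(\theta/2)^s|X|$ or more vertices. There are fewer than $t$ such vertices, since $H$ is $\TT$-free. So only $(\log n)^{O(1)}$ vertices $v$ have $|C(v)|\ge s$. Every $Y$ with $|C(Y)|\ge s$ consists of such vertices.
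\end{proof}

If $|C(Y)|+|N(Y)|\ge t$, then $Y$ is useful: take $I\subseteq V$ of size $\min\{t,|C(Y)|\}$ and an injective $p$. With~\eqref{eq:split}, this proves the case $t\le s$ of Theorem~\ref{th:single}.

From now on $s<t$. Call $Y$ \emph{typical} if it is not useful and $|C(Y)|\le s-1$. Put
\[h(v)=\max\{1,s-|C(v)|\},\qquad h(Y)=\max\{1,s-|C(Y)|\}.\]
Then $h(Y)\ge h(v)$ for all $v\in Y$.

\begin{lemma}\label{lem:local}
Let $Y$ be typical, and list $N(Y)$ as $v_1,v_2,\dots$ with $h(v_1)\le h(v_2)\le\cdots$.
\begin{itemize}
\item[\rm(i)] For every $k\le|N(Y)|$ we have $k\le\max\{S_{h(v_1)},S_{h(v_k)}/2\}$.
\item[\rm(ii)] If $h(Y)=1$, then at most $\mu-1$ vertices $v\in N(Y)$ have $h(v)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k$ be the least counterexample. Then $k\le t$, because $S_s=t-1$. Apply Lemma~\ref{lem:cut} with $i=h(v_1)$ and $j=h(v_k)$. Every component of $T-I$ has weight less than $k$, and so has at most $k$ vertices in $V$. Choose an admissible $p:V\to[k]$ with $p(z)=1$, and put $f_l(Y)=v_l$ for $l\le k$.

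We choose distinct vertices $c(u)\in C(v_{p(u)})$ greedily. First treat the $s-j$ vertices of $I_0$, using $|C(v_l)|\ge s-j$ for all $l\le k$. Each remaining $u\in I$ has $p(u)=1$, and $|C(v_1)|\ge s-i\ge|I|$. So the choice can be completed. Thus $Y$ is useful, a contradiction.

(ii) Otherwise put $f_l(Y)=v_l$ for $l\le\mu$. Take $I$ from the definition of $\mu$ and an admissible $p:V\setminus I\to[\mu]$. The sets $C(Y),C(v_1),\dots,C(v_\mu)$ all have at least $s-1\ge|I|$ elements. So $c$ can be chosen greedily, and again $Y$ is useful.
\end{proof}

\subsection{Discharging, and the proof of Theorem~\ref{th:single}}

Each edge $Y+v\in H_1$ sends to $Y$ the charge
\[
\phi(Y,v)=\begin{cases}
\big(2-S_{h(v)}/M_{h(Y)}\big)_+&\text{if }h(Y)\ge2,\\
1&\text{if }h(Y)=h(v)=1,\\
0&\text{if }h(Y)=1<h(v).
\end{cases}
\]

{\bf Claim 3.} \emph{Every $E\in H_1$ sends out a total charge of at least $r$.}

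\begin{proof}
Let $v^*$ maximize $h$ on $E$. Put $j=h(v^*)$, and let $i$ be the maximum of $h$ on $E-v^*$. Then $h(E-v^*)\ge i$, and $h(E-v)\ge j$ for $v\ne v^*$. By Lemma~\ref{lem:weights}, we have $\phi(Y,v)\ge3/2$ whenever $h(v)=1<h(Y)$.

If $j=1$, then each of the $r$ charges is at least $1$. If $i=1<j$, then $r-1$ of the charges are at least $3/2$, and $\frac32(r-1)\ge r$.

Let $i\ge2$ and put $x=M_j/M_i\ge1$. By Lemma~\ref{lem:weights}, we have $\phi(E-v^*,v^*)\ge(2-x)_+$, and $\phi(E-v,v)\ge2-1/x$ for $v\ne v^*$. Since $r\ge3$, the total charge minus $r$ is at least
\[(2-x)_+-1+2(1-1/x).\]
This equals $(x-1)(2-x)/x$ for $x\le2$, and $1-2/x$ for $x\ge2$. In both cases it is nonnegative.
\end{proof}

{\bf Claim 4.} \emph{Every typical $Y$ receives a total charge of at most $M_{h(Y)}=\Lambda-r|C(Y)|$.}

\begin{proof}
If $h(Y)=1$, then $Y$ receives at most $\mu-1\le M_1$ by Lemma~\ref{lem:local}(ii). Suppose that $h(Y)\ge2$ and $N(Y)\ne\emptyset$. Put $M=M_{h(Y)}$ and $y=S_{h(v_1)}$. We have $S_{h(v_k)}\ge y$ for all $k$, and Lemma~\ref{lem:local}(i) gives $S_{h(v_k)}\ge2k$ for $k>y$. Define
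\[g(\xi)=(2M-y)_+\quad\text{for }0\le\xi\le y,\qquad g(\xi)=(2M-2\xi)_+\quad\text{for }\xi>y.\]
This function is nonincreasing, and $M\phi(Y,v_k)\le g(k)$. Therefore
\[M\sum_k\phi(Y,v_k)\le\int_0^\infty g(\xi)\,d\xi=y(2M-y)_++\big((M-y)_+\big)^2\le M^2.\qedhere\]
\end{proof}

By Lemma~\ref{lem:useful}, the sets $Y$ that are not typical form a thin family, and every charge is at most $2$. So~\eqref{eq:split} and Claims 3 and 4 give
\[r|H|\le\sum_Y\Big(r|C(Y)|+\sum_{v\in N(Y)}\phi(Y,v)\Big)+o(n^{r-1})\le\Lambda\binom n{r-1}+o(n^{r-1}).\]
This completes the proof of Theorem~\ref{th:single}. \qed

\section{Concluding remarks}

{\bf When crosscuts are optimal.} By Theorems~\ref{th:main} and~\ref{th:single}, the crosscut construction is asymptotically extremal for the blowup of a tree unless, up to symmetry, $b=1$ and $s<t$. In that case it is asymptotically extremal exactly when $\mu=1$ and $t-1\le r(s-1)$.

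\medskip
{\bf Lower order terms.} We have not found the exact Tur\'an number for $a,b\ge2$ beyond the equality case of Theorem~\ref{th:exact}. In particular, it is open for long paths of even length. For $b=1$ we prove only the error term $o(n^{r-1})$, whereas~\cite{FK} obtains $O(n^{r-2})$ for certain trees of diameter four.

\medskip
{\bf Forests.} Theorem~\ref{th:main} answers the question of~\cite{FJKMV} about forests when $a,b\ge2$. For $b=1$ our proof uses the connectivity of $T$, and the question remains open for disconnected forests.

\end{document}
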